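\documentclass[11pt,leqno]{article}
\usepackage{times,amsmath,amssymb}
\def\cvd{\hfill$\Box$\medskip}
\def\pf{\noindent{\bf Proof. }}
\def\O{{\cal O}}
\def\S{{\cal S}}
\def\F{{\cal F}}
\def\E{{\cal E}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\Sym{{\rm Sym}}
\def\Hom{{\rm Hom}}
\def\dv{{\rm div}}
\def\e{\varepsilon}
\def\wt{\widetilde}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\title{On the singularities of orthogonal orbit closures in flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic different from $2$, and let $Y$ be the closure of an orbit of $SO_n$ in a flag variety of $GL_n$. We prove that the normalization of $Y$ is globally $F$-regular in every odd characteristic, and of Fano type in characteristic zero.
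\end{abstract}

\section{Introduction}

In \cite{MR} Mehta and Ramanathan proved that Schubert varieties are Frobenius split. It was later shown that they are globally $F$-regular (\cite{LRT}) and log Fano (\cite{AS}). These properties imply that Schubert varieties are Cohen-Macaulay and that nef line bundles on them have no higher cohomology. They also control the anticanonical system, which these consequences alone do not. One would like to know what remains true when the Borel subgroup is replaced by another subgroup $H$ with finitely many orbits in the flag variety. This problem has been studied by Brion (\cite{Br1}, \cite{Br2}) and, from the point of view of Frobenius splitting, by He and Thomsen (\cite{HT}). Here we solve it for the orthogonal subgroup of $GL_n$.

Throughout, $k$ is an algebraically closed field of characteristic $p\neq 2$ (possibly $p=0$), and $\wt X$ is the normalization of a variety $X$. The group $B_n$ of invertible upper triangular matrices acts on the space $\Sym_n$ of symmetric matrices by $q\mapsto b^tqb$. By a {\it symmetric matrix Schubert variety} we mean an irreducible closed $B_n$-stable subvariety of $\Sym_n$. These are the closures of the $B_n$-orbits, and they are described by rank conditions on the upper left submatrices (\cite{BC}). Taking Gram matrices, one sees that they are local models for the closures of the orbits of the orthogonal group on flags.

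For the symplectic subgroup and for the subgroups $GL_a\times GL_b$ of $GL_n$ the orbit closures are multiplicity-free, hence normal and Cohen-Macaulay (\cite{Br1}, \cite{Br2}). For skew-symmetric matrices there is also a Gr\"obner theory (\cite{MP}). The orthogonal case is different, since orbit closures need not be normal (\cite{Pin}). For instance, the conditions $q_{11}=\det q=0$ in $\Sym_3$ define the hypersurface
$$
q_{22}q_{13}^2-2q_{23}q_{12}q_{13}+q_{33}q_{12}^2=0
$$
of $k^5$, which is singular in codimension $1$. The question therefore has to be asked for the normalizations. The criterion of He and Thomsen rests on the dominance of the weight $2\rho_H-\rho$ of a maximal torus of $H$ (or of its analogue for a Levi subgroup), and for the orthogonal group this weight is not dominant. Strong $F$-regularity is known for special symmetric matrix Schubert varieties, such as the symmetric determinantal ones (see \cite{Lo}). To our knowledge, the normalization of an arbitrary orbit closure has not previously been shown to be Frobenius split.

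We prove the following.

\medskip
\noindent{\bf Theorem.} {\it Let $\S$ be a symmetric matrix Schubert variety, and let $Y$ be the closure of an $SO_n$-orbit in a variety of complete or partial flags of $k^n$.
\begin{itemize}
\item[(i)] If $p>2$, then $\wt\S$ is strongly $F$-regular and $\wt Y$ is globally $F$-regular. In particular both are Frobenius split.
\item[(ii)] If $p=0$, then $\wt\S$ is of klt type and $\wt Y$ is of Fano type.
\end{itemize}}

As in \cite{Br1} and \cite{HT}, we cover an orbit closure by a family of Bott-Samelson varieties parametrized by the isotropic flags. For $SO_{2m}$ the weight $\rho-2\rho_H$ is the restriction of a {\it minuscule} weight of $GL_{2m}$. This allows us to carry it from the first to the last flag of the Bott-Samelson variety, at the cost of dropping some components of the usual boundary, so that all coefficients are $0$ or $1$. We obtain a log canonical pair, and in odd characteristic a Frobenius splitting. Because of the vanishing coefficients, the perturbation of the boundary used for Schubert varieties is not available. We replace it by an induction on the size of the matrices, based on the first non-isotropic member of the flag. The global statements are then deduced from the local ones for larger matrices.

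Section \ref{prel} contains the facts we need on singularities. In Section \ref{main} we prove the theorem for $\S$, using a splitting which is constructed in Section \ref{spl}. In Section \ref{gen} we pass to orbit closures in arbitrary flag varieties of $GL_n$.

We do not treat characteristic $2$, and the method does not settle the corresponding question for $GL_a\times GL_b$.

\section{Preliminaries}\label{prel}

Assume first $p>0$. An additive endomorphism $\psi$ of a ring, or of a structure sheaf, is {\it $p^{-e}$-linear} if $\psi(a^{p^e}b)=a\psi(b)$. A {\it splitting} is a $p^{-1}$-linear map sending $1$ to $1$. A finitely generated domain $R$ over $k$ is {\it strongly $F$-regular} if every non-zero element is sent to $1$ by some $p^{-e}$-linear map, $e>0$. A variety is strongly $F$-regular if the rings of its affine open subsets are. A normal variety $X$ is {\it globally $F$-regular} if for every effective Weil divisor $D$ the map $\O_X\to F^e_*\O_X(D)$ splits for some $e$ (\cite{Sm}, \cite{SS}). This property passes to open subsets, is not affected by removing closed subsets of codimension at least $2$, and for affine varieties coincides with strong $F$-regularity.

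If $X$ is smooth, $p^{-1}$-linear endomorphisms of $\O_X$ correspond to sections of $\omega_X^{1-p}$ (\cite{BK}, \S 1.3). Let $x_1,\ldots,x_d$ be local coordinates centred at a point $x$, and let $\psi$ correspond to $f\,(dx_1\wedge\cdots\wedge dx_d)^{1-p}$. Then $\psi(g)(x)^p$ is the coefficient of $(x_1\cdots x_d)^{p-1}$ in $fg$. The correspondence commutes with \'etale pull-back. We say that a section {\it splits} $X$ if $\psi(1)$ is a non-zero constant. For $X$ complete and connected this can be checked at a single point.

In particular, let $X$ be complete and connected, let $D_1,\ldots,D_r$ be smooth divisors meeting transversally in a non-empty connected subvariety $C$, and let $\tau$ be the canonical section of $\O(D)$, $D=\sum D_a$. A section $\sigma$ of $\omega_X(D)^{1-p}$ restricts to a section of $\omega_C^{1-p}$, and the local formula at a point of $C$ gives
\begin{equation}\label{residue}
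\tau^{p-1}\sigma\ \text{ splits }X\quad\Longleftrightarrow\quad \sigma_{|C}\ \text{ splits }C .
\end{equation}

Assume now $p=0$. A {\it boundary} on a normal variety $X$ is an effective $\Q$-divisor $\Gamma$ such that $K_X+\Gamma$ is $\Q$-Cartier. We write $a(v;\Gamma)$ for the log discrepancy of a divisorial valuation $v$, with the convention $a(cv;\Gamma)=c\,a(v;\Gamma)$ for $c\in\Q_{>0}$. The pair is {\it lc} (respectively {\it klt}) if all log discrepancies are non-negative (respectively positive). An {\it lc centre} is the centre of a valuation with log discrepancy $0$. The variety $X$ is of {\it klt type} if locally it has klt boundaries. By \cite{dFH}, \S\S 5 and 7, a normal quasi-projective variety has a boundary which is klt on the whole open set where the variety is of klt type. A projective variety $X$ is of {\it Fano type} if it has a klt boundary $\Gamma$ with $-(K_X+\Gamma)$ ample.

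\begin{definition}
A normal variety is {\em mild} if $p>0$ and it is strongly $F$-regular, or if $p=0$ and it is of klt type.
\end{definition}

If $X'\to X$ is smooth and surjective, then $X'$ is mild if and only if $X$ is mild. For $p>0$ see \cite{HH1}, Theorem 3.1 and \cite{HH2}, \S 7. For $p=0$ one implication is clear, and the other follows from the fact that pure subrings of klt type rings are of klt type (\cite{Zh}, Theorem 1.1). We also recall that normalization commutes with smooth base change.

We shall use two standard criteria. The first is a variant of \cite{HH1}, Theorem 3.3.

\begin{lemma}\label{critp}
Let $p>0$ and let $R$ be a finitely generated domain with a splitting $\varphi$. Let $h_1,\ldots,h_s$ be non-zero elements such that each $R[h_a^{-1}]$ is strongly $F$-regular. If $\sum_a\psi_a(h_a)=1$ for certain $p^{-e}$-linear maps $\psi_a$, then $R$ is strongly $F$-regular.
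\end{lemma}
\pf Let $c\neq0$. Clearing denominators, we find for each $a$ a $p^{-e_a}$-linear endomorphism of $R$ sending $c$ to a power $h_a^M$. If $p^f\geq M$, the map $x\mapsto\varphi^f(h_a^{p^f-M}x)$ sends $h_a^M$ to $h_a$. Hence for a single large $e'$ there are $p^{-e'}$-linear maps $\theta_a$ with $\theta_a(c)=h_a$. Then $\sum\psi_a\theta_a$ sends $c$ to $1$.\cvd

\begin{lemma}\label{crit0}
Let $p=0$ and let $(X,\Gamma)$ be an affine lc pair. If there is an open subset of klt type which meets every lc centre, then $X$ is of klt type.
\end{lemma}
\pf Let $\Gamma'$ be a boundary on $X$ which is klt on that open subset, and take a common log resolution. Each of its divisors with $a(v;\Gamma)=0$ has $a(v;\Gamma')>0$. So $(1-\epsilon)\Gamma+\epsilon\Gamma'$ is klt for small rational $\epsilon>0$.\cvd

Finally we fix the notation for flags. Let $N=2m$, $m\geq2$, and endow $V=k^N$ with the form $(e_a,e_b)=\delta_{a+b,N+1}$. We put $G=GL_N$, $B=B_N$, $H=SO_N$, and we denote by $\F=G/B$ the variety of complete flags $F=(F_a)$. The standard flag is $E=(E_a)$. Its orbit $\E=H.E$ is the flag variety of $H$, of dimension $m(m-1)$. For $w\in S_N$, $C_w$ is the $B$-orbit of the flag $wE$ with basis $e_{w(1)},\ldots,e_{w(N)}$, and $X_w$ is its closure.

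For $\chi\in\Z^N$ we put $L(\chi)=\bigotimes_a(F_a/F_{a-1})^{-\chi_a}$, a line bundle on $\F$ which is trivial for $\chi=(1,\ldots,1)$. Let $\e_1,\ldots,\e_N$ be the canonical basis of $\Z^N$, $s_a$ the transposition of $a$ and $a+1$, and
$$
\alpha_a=\e_a-\e_{a+1},\qquad \varpi_a=\e_1+\cdots+\e_a,\qquad \rho=\sum_{a=1}^{N-1}\varpi_a,\qquad \eta=\varpi_m .
$$
The Gram determinant of $F_a$ is an $H$-invariant section $d_a$ of $L(2\varpi_a)$. We have $\omega_\F^{-1}\cong L(2\rho)$. The sum of the positive roots of $H$ is the restriction of $2(\varpi_1+\cdots+\varpi_{m-1})$, and $F_{N-a}=F_a^\perp$ on $\E$. Therefore
\begin{equation}\label{closed}
\omega_\E^{-1}\cong L(\rho-\eta)_{|\E}.
\end{equation}

The group $H$ has finitely many orbits in $\F$ (\cite{Sp}). The closed ones are $\E$ and its image under $O_N\setminus H$. The open one is defined by $d_1\cdots d_{N-1}\neq0$, and it has finite stabilizers. Let $\pi_a$ be the projection of $\F$ which forgets $F_a$. Every $H$-orbit closure is obtained from a closed orbit by a sequence of operations $Y\mapsto\pi_a^{-1}\pi_a(Y)$, each of which increases the dimension by one (\cite{RS}, Theorem 4.6).

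The stabilizer in $O_N$ of a flag $F$ is the group of fixed points of the involution $\theta$ defining $O_N$ on the connected solvable group $G_F\cap\theta(G_F)$. Since $p\neq2$, it is smooth, and it is the product of the fixed points of $\theta$ on a torus with a connected unipotent group (see \cite{Sp}). Hence the stabilizer $H_F$ is smooth and its group of components is a $2$-group.

\section{The main theorem}\label{main}

Let $\S\subseteq\Sym_n$ be a symmetric matrix Schubert variety, $\S\neq\{0\}$. Let $j$ be the least integer such that the upper left $j\times j$ block does not vanish identically on $\S$. Let $i\leq j$ be the least integer such that $q_{ij}$ does not vanish identically on $\S$. We start with the open subset which will be handled by induction.

\begin{lemma}\label{schur}
The open subset $q_{ij}\neq0$ of $\S$ is the product of a smooth variety and a symmetric matrix Schubert variety in $\Sym_{n'}$, with $0\leq n'<n$.
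\end{lemma}
\pf Let $I=\{i,j\}$ and $n'=n-|I|$. Our open subset is $\S\cap A$, where $A\subset\Sym_n$ is defined by
$$
q_{ia}=0\ \ (a<j),\qquad q_{ja}=0\ \ (a<i),\qquad q_{ij}\neq0 .
$$
For $q\in A$ the span $\Pi$ of $e_i$ and $e_j$ is non-degenerate. For $a\notin I$ let $e'_a$ be the projection of $e_a$ to the orthogonal complement of $\Pi$, and let $q'$ be the Gram matrix of the $e'_a$. The rows of $q$ indexed by $I$ vary in an open subset $T$ of a vector space. Together with the Schur complement $q'$ they give an isomorphism $A\cong T\times\Sym_{n'}$.

We have $e'_a=e_a$ for $a<i$, $e'_a\in e_a+ke_i$ for $i<a<j$, and $e_a'\in e_a+\Pi$ for $a>j$. So this change of basis is upper triangular. A further triangular change of basis in $\Pi$ brings $q_{|\Pi}$ to $q_0=(1)$ if $i=j$, and to $q_0=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ if $i<j$. Thus $q$ lies in the $B_n$-orbit of $q_0\oplus q'$, where $q_0$ is placed in the rows and columns indexed by $I$. It follows that $\S\cap A\cong T\times\S'$, with $\S'=\{q'\mid q_0\oplus q'\in\S\}$. The set $\S'$ is closed and $B_{n'}$-stable, and it is irreducible since $\S\cap A$ is.\cvd

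We pass to a flag variety by enlarging the matrices, as is done for ordinary matrix Schubert varieties in \cite{Fu}. Take $m=n+1$, and let $\gamma:G\to\Sym_n$ send a matrix to the Gram matrix of its first $n$ columns. This map is smooth and surjective. By Witt's theorem, the linearly independent $n$-tuples with a given Gram matrix form one $O_N$-orbit. This is also an $H$-orbit, because the orthogonal complement of such a tuple has dimension greater than $m$ and so contains a non-isotropic vector. Hence the fibres of $\gamma$ are irreducible.

It follows that $\gamma^{-1}(\S)$ is the inverse image in $G$ of an irreducible closed $O_N$-stable subvariety $Y$ of $\F$. Moreover $\wt\S$ is mild if and only if $\wt Y$ is, and the same holds for corresponding open subsets.

For $F\in Y$ the subspace $F_{j-1}$ is isotropic and $(F_{i-1},F_j)=0$. So the form induces a section $g$ of $L(\e_i+\e_j)$ on $Y$, which corresponds to $q_{ij}$. We put
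$$
Y_2=\{F\in Y\mid g(F)\neq0\}\ \subseteq\ Y_1=\{F\in Y\mid F_j\ \text{is not isotropic}\}\ \subseteq\ Y .
$$
Here and below isotropic means totally isotropic. If $i=j$, then $Y_2=Y_1$. We shall extend mildness from $\wt Y_2$ to $\wt Y_1$, and then from $\wt Y_1$ to $\wt Y$.

We call the values $1,\ldots,m$ {\it small} and the values $m+1,\ldots,N$ {\it large}. A permutation $w$ is {\it admissible} if the small values appear in increasing order in $w(1),\ldots,w(N)$.

\begin{lemma}\label{word}
There is an admissible $w$ such that $Y=H.X_w$ and $\dim Y=\dim\E+\ell(w)$.
\end{lemma}
\pf For every $v\in S_N$ the set $H.X_v$ is closed, of dimension at most $\dim\E+\ell(v)$. Since $Y$ is $O_N$-stable, it can be reached from the closed orbit $\E$ by the operations recalled in Section \ref{prel}. Hence $Y=H.X_v$ for some $v$ with $\ell(v)\leq\dim Y-\dim\E$.

Let $U_P$ be the unipotent radical of the stabilizer of $E_m$ in $G$. Let $M\cong GL(E_m)$ be the subgroup of $H$ consisting of block diagonal matrices with two blocks of size $m$, and put $Q=MU_P$. The flags which induce the standard flag on $E_m$ form the union of the cells $C_w$ with $w$ admissible, and every flag is $M$-conjugate to one of them.

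Let $w$ be admissible. The upper unitriangular matrices of the first diagonal block fix $wE$, and $M\cap B$ projects onto the upper triangular matrices of the second block. Therefore $C_w=U_P(M\cap B).wE$. So the $Q$-orbits in $\F$ are the sets $M.C_w$ with $w$ admissible. Each of them fibres over the flag variety of $E_m$ with fibre $C_w$, and thus has dimension $\ell(w)+\dim M/(M\cap B)$.

The set $M.X_v$ is irreducible and $Q$-stable, of dimension at most $\ell(v)+\dim M/(M\cap B)$. It contains a dense orbit $M.C_w$, and $\ell(w)\leq\ell(v)$. Then $H.X_w=Y$, which also forces $\ell(w)\geq\dim Y-\dim\E$.\cvd

We fix such a $w$. Let $j_1<\cdots<j_m$ be the positions of its large values. Let $u$ be the permutation which fixes $1,\ldots,m$ and satisfies $u(m+a)=w(j_a)$. We consider three words in the letters $1,\ldots,N-1$:
\begin{itemize}
\item $I_0$ is a reduced word for $u$. Its letters are greater than $m$, and we call its length $r$.
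\item $I_1$ is the concatenation, for $a=1,\ldots,m$, of the decreasing runs $(m+a-1,m+a-2,\ldots,j_a)$.
\item $I_2$ is the concatenation, for $a=1,\ldots,m$, of the decreasing runs $(j_a-1,j_a-2,\ldots,a)$.
\end{itemize}
Some runs may be empty. Right multiplication by $s_a$ exchanges the values in positions $a$ and $a+1$. Thus each letter of $I_0$ exchanges two large values, and each subsequent letter of $I_0I_1I_2$ moves a large value to the left of a small one. The word $I_0I_1$ is a reduced word for $w$. The word $I_1I_2$ has $m^2$ letters, and at its end the large values occupy the first $m$ positions.

For a word $I=(a_1,\ldots,a_\ell)$ we put
$$
Z(I)=\{(F^0,\ldots,F^\ell)\in\E\times\F^\ell\mid F^t_a=F^{t-1}_a\ \text{ for all } t\geq 1 \text{ and all } a\neq a_t\}.
$$
This is a tower of $\mathbb P^1$-bundles over $\E$. The divisors $\partial_t=\{F^t=F^{t-1}\}$ are smooth and meet transversally, and their intersections are the varieties attached to the subwords of $I$. We shall use
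$$
Z=Z(I_0I_1)\quad,\quad Z'=Z(I_0I_1I_2).
$$
The last flag gives maps $\pi:Z\to Y$ and $\pi':Z'\to\F$, and $Z'$ is a tower of $\mathbb P^1$-bundles over $Z$. On both varieties we put $\partial=\partial_1+\cdots+\partial_r$.

By Lemma \ref{word}, $\pi$ is surjective and generically finite. It factors through $\wt Y$. If $z\in Z$ lies over a flag $F$ of the dense $H$-orbit of $Y$, then $H.z$ is dense in $Z$, and the stabilizer of $z$ contains the identity component of the smooth group $H_F$. Hence
\begin{equation}\label{degree}
\text{the degree of $\pi$ is a power of $2$.}
\end{equation}

\begin{proposition}\label{canonical}
We have
$$
\omega_Z^{-1}\cong\O(\partial)\otimes\pi^*L(\rho-w^{-1}\eta)\quad,\quad
\omega_{Z'}^{-1}\cong\O(\partial)\otimes\pi'^*L(\rho+\eta).
$$
\end{proposition}
\pf We work on an arbitrary $Z(I)$, in additive notation, and write $L_t(\chi)$ for the pull-back of $L(\chi)$ by $F^t$. Put $a=a_t$. The relative tangent bundle of the $t$-th step is $L_t(\alpha_a)$. The divisor $\partial_t$ is the zero scheme of $F^t_a/F^t_{a-1}\to F^{t-1}_{a+1}/F^{t-1}_a$, so its class is $L_t(\e_a)-L_{t-1}(\e_{a+1})$. Since $L_{t-1}(\chi)=L_t(\chi)$ when $\chi_a=\chi_{a+1}$, we get
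$$
L_{t-1}(\chi)=L_t(s_a\chi)+(\chi_a-\chi_{a+1})\,\partial_t
$$
for every $\chi$. Let $w_t=s_{a_1}\cdots s_{a_t}$ and $\mu_t=\rho-w_t^{-1}\eta$. Then $s_a\mu_{t-1}+\alpha_a=\mu_t$, whence
$$
L_{t-1}(\mu_{t-1})+L_t(\alpha_a)=L_t(\mu_t)+c_t\,\partial_t\quad,\quad c_t=1-\eta_{w_{t-1}(a)}+\eta_{w_{t-1}(a+1)} .
$$
By (\ref{closed}) and induction on $t$, the anticanonical class of $Z(I)$ is $L_\ell(\mu_\ell)+\sum c_t\partial_t$.

For our words $c_t=1$ when two large values are exchanged, and $c_t=0$ when a large value moves to the left of a small one. Thus $\sum c_t\partial_t=\partial$. For the word $I_0I_1I_2$ we have $w_\ell^{-1}\eta=(1,\ldots,1)-\eta$, which gives the second formula.\cvd

\begin{lemma}\label{position}
With the above notation, $j=j_1$ and the following hold.
\begin{itemize}
\item[(a)] The image under $\pi$ of $\partial_1\cap\cdots\cap\partial_r$ (that is, of $Z$ if $r=0$) meets $Y_1$.
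\item[(b)] $\pi^{-1}(Y_1\setminus Y_2)$ is contained in $\partial$.
\item[(c)] If $z'\in Z'$ lies over $z\in Z$, then the line $\pi'(z')_1$ is contained in $\pi(z)_j$.
\end{itemize}
\end{lemma}
\pf Write $w(j_1)=N+1-b$, with $b\leq m$. For $F\in C_w$ we have $F_a=E_a$ for $a<j_1$, and $F_{j_1}=E_{j_1-1}+kf$, where
$$
f=e_{N+1-b}+\sum_{j_1\leq a<N+1-b}x_ae_a
$$
and the $x_a$ are arbitrary. Then $(f,e_a)=0$ for $a<b$, and $(f,e_b)=1$. If $b<j_1$, this gives $j=j_1$ and $i=b$. If $b\geq j_1$, then $f$ is orthogonal to $E_{j_1-1}$, and $(f,f)$ is the sum of $2x_b$ and of terms not involving $x_b$. In this case $i=j=j_1$. In both cases $F_j$ is not isotropic for a general $F\in C_w$.

(a) The intersection is $Z(I_1)$, and its image contains the cell of $u^{-1}w$. This permutation is admissible and has its first large value in position $j$, so the above computation applies to it.

(b) We may assume $i=b<j$. Let $z=(F^0,\ldots,F^\ell)$ lie outside $\partial$, and assume that $F=F^\ell$ lies in $Y_1$. Using $H$ we may take $F^0=E$. Then $F^r\in C_u$, since $I_0$ is reduced. Hence $F^r_m=E_m$, and $F^r_{m+1}$ is not orthogonal to $E_b$.

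No letter of $I_0I_1$ is smaller than $j$, so $F_b=E_b$. The first run of $I_1$ does not change the subspace of dimension $m+1$, and the other runs do not change the subspace of dimension $j$. Thus $F_j\subseteq F^r_{m+1}$. As $F_j$ is not isotropic, it is not contained in $E_m$, and so $F_j+E_m=F^r_{m+1}$. Since $(E_m,E_b)=0$, we get $(F_j,F_b)\neq0$, that is $F\in Y_2$.

(c) The first run of $I_2$ does not change the subspace of dimension $j$, and the other runs do not change the line.\cvd

For $p>0$ we need one more fact, which will be proved in Section \ref{spl}. Let $\tau$ be the canonical section of $\O(\partial)$ on $Z'$.

\begin{proposition}\label{splitting}
Let $p>2$. There is a section $s$ of $L((p-1)(\rho+\eta)-2\varpi_1)$ on $\F$ such that $\tau^{p-1}\pi'^*(d_1s)$ splits $Z'$.
\end{proposition}

We can now prove the local statement.

\begin{theorem}\label{local}
The normalization of every symmetric matrix Schubert variety is mild.
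\end{theorem}
\pf We use induction on $n$, the case $\S=\{0\}$ being trivial. By Lemma \ref{schur} and the inductive hypothesis, $\wt Y_2$ is mild. We have to prove that $\wt Y$ is mild. In what follows $U$ is an affine open subset of $\wt Y$ on which the bundles $F_a$ and $F_a/F_{a-1}$ are trivial, and $R=k[U]$. We regard $g$ as an element of $R$.

\medskip
{\bf Case $p>2$.} Let $U'$ be the inverse image of $U$ under $Z'\to Z\to\wt Y$, and let $R'=k[U']$. This is also the ring of functions on the inverse image of $U$ in $Z$. So $R'$ is a finite extension of $R$, whose degree is invertible in $k$ by (\ref{degree}). Since $R$ is normal, the normalized trace is an $R$-linear retraction ${\rm tr}:R'\to R$. We rescale $s$ so that the section in Proposition \ref{splitting} defines a splitting $\varphi$ of $Z'$. Then ${\rm tr}\circ\varphi$ restricts to a splitting of $R$.

Assume first $U\subseteq\wt Y_1$. By Lemma \ref{position}(b), the divisor of $g$ on $U'$ is supported on $\partial$. The section defining $\varphi$ is divisible by $\tau^{p-1}$, so $\varphi$ maps $\O((p-1)\partial)$ to $\O$, and $\varphi^e$ maps $\O((p^e-1)\partial)$ to $\O$. For large $e$, therefore,
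$$
\psi(x)={\rm tr}\,\varphi^e(x/g)
$$
defines a $p^{-e}$-linear endomorphism of $R$ with $\psi(g)=1$. Since $R[g^{-1}]$ is strongly $F$-regular, so is $R$ by Lemma \ref{critp}. Hence $\wt Y_1$ is mild.

Now let $U$ be arbitrary. Choose a basis of $F_j$ on $U$, and let $(h_{ab})$ be its Gram matrix. The open subset $h_{ab}\neq0$ lies in $\wt Y_1$, so it is mild. By Lemma \ref{position}(c), the dual basis of $F_j$ restricts to sections $y_1,\ldots,y_j$ of $\pi'^*L(\varpi_1)$ on $U'$, and
$$
\pi'^*d_1=\sum_{a,b}h_{ab}\,y_ay_b .
$$
Let $\varphi_{ab}$ be the $p^{-1}$-linear map on $U'$ defined by the section $\tau^{p-1}\pi'^*(s)\,y_ay_b$ of $\omega_{U'}^{1-p}$. Then
$$
\sum_{a,b}{\rm tr}\,\varphi_{ab}(h_{ab})={\rm tr}\,\varphi(1)=1 .
$$
Applying Lemma \ref{critp} to the non-zero $h_{ab}$, we conclude that $R$ is strongly $F$-regular.

\medskip
{\bf Case $p=0$.} We first push the pair $(Z,\partial)$ down to $U$ by averaging (compare \cite{FG}, Lemma 1.1). By Proposition \ref{canonical} there is a rational form $\omega$ of top degree on $Z$ whose divisor over $U$ is $-\partial$. Write $\omega=f\omega_0$, with $\omega_0$ a rational form on $Y$. Let $d$ be the degree of $\pi$ and ${\rm Nm}$ the norm from $k(Z)$ to $k(Y)$. On $U$ we put
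$$
\Gamma=-\dv(\omega_0)-\frac1d\,\dv({\rm Nm}\,f).
$$
Then $K_U+\Gamma$ is $\Q$-Cartier. Let $v$ be a divisorial valuation with centre on $U$. Let $v'$ run over its extensions to $k(Z)$, and let $d_{v'}$ be the local degrees, so that $\sum d_{v'}=d$. The formula $v({\rm Nm}\,f)=\sum d_{v'}v'(f)$ and the ramification formula for $\omega_0$ give
\begin{equation}\label{average}
a(v;\Gamma)=\sum_{v'}\frac{d_{v'}}d\,a(v';\partial).
\end{equation}

If $v$ is the order along a prime divisor of $U$, then each $v'$ is $e^{-1}{\rm ord}_{D'}$ for a prime divisor $D'$ of $Z$ with ramification index $e$. In this case $a(v';\partial)$ is $0$ if $D'\subseteq\partial$, and $1/e$ otherwise. Hence $\Gamma$ is effective. By Lemma \ref{position}(b), it has coefficient $1$ along every component of $\dv(g)$ which meets $\wt Y_1$.

Since $\partial$ is a reduced divisor with simple normal crossings, (\ref{average}) also shows that $(U,\Gamma)$ is lc, and that each of its lc centres is the intersection of $U$ with the image of a stratum of $\partial$. Every stratum is irreducible and contains $\partial_1\cap\cdots\cap\partial_r$. By Lemma \ref{position}(a), every lc centre therefore meets $\wt Y_1$.

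If $U\subseteq\wt Y_1$, then for small rational $\delta>0$ the divisor $\Gamma-\delta\,\dv(g)$ is an lc boundary with no lc centre contained in $\{g=0\}$. By Lemma \ref{crit0}, $U$ is of klt type. So $\wt Y_1$ is mild. For an arbitrary $U$ we apply Lemma \ref{crit0} to $\Gamma$ and to the open subset $U\cap\wt Y_1$, and we are done.\cvd

\section{Construction of the splitting}\label{spl}

In this section $p>2$. We first find a suitable splitting of $\F$, and then lift it to $Z'$.

We recall a property of the flag variety of a general linear group. The space of sections of $L((p-1)\rho)$ is the Steinberg module ${\rm St}$. Multiplication of sections, followed by the linear form $\psi\mapsto\psi(1)^p$ on $H^0(\omega^{1-p})$, is the non-degenerate invariant pairing on ${\rm St}$ (\cite{BK}, \S 2.3).

Fix a basis, and take as coordinates on the big cell the entries $x_{ab}$, $a>b$, of a lower unitriangular matrix. Let $\Delta_a$ be the $a$-th principal minor, a section of $L(\varpi_a)$ equal to $1$ on this cell. The section $\prod\Delta_a^{p-1}$ is an eigenvector of the lower triangular group. Pairing with it is therefore, up to a non-zero constant, evaluation at the flag fixed by that group. In other words:
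\begin{equation}\label{steinberg}
\begin{array}{l}
\text{for $f\in{\rm St}$, the coefficient of $\prod x_{ab}^{p-1}$ in $f$ is a fixed non-zero}\\
\text{multiple of the value of $f$ on the reversed basis.}
\end{array}
\end{equation}

\begin{lemma}\label{flag}
There is a section which splits $\F$ and is divisible by $d_1\prod_{a=1}^{N-1}d_a^{(p-1)/2}$.
\end{lemma}
\pf We use the coordinates and the minors relative to an orthonormal basis $b_1,\ldots,b_N$ of $V$. Consider the section
$$
\sigma_0=d_1\,\Delta_1^{p-3}\,\prod_{a=1}^{N-1}d_a^{(p-1)/2}\,\prod_{a=2}^{N-1}\Delta_a^{p-1}
$$
of $L(2(p-1)\rho)$. On the big cell it is the polynomial $d_1^{(p+1)/2}f$, with $f=\prod_{a=2}^{N-1}d_a^{(p-1)/2}$. Here $d_a$ is the Gram determinant of the first $a$ columns $c_1,\ldots,c_a$. We must show that $\prod x_{ab}^{p-1}$ occurs in this polynomial.

Put $Q_1=1$ and $Q_a=Q_{a-1}+x_{a1}^2$ for $a\geq2$, so that $d_1=Q_N$. For fixed $c_1$, the function $f$ of $c_2,\ldots,c_{N-1}$ belongs to the Steinberg module attached to the span of $b_2,\ldots,b_N$. The Gram determinant of $c_1,b_N,\ldots,b_{N-a+2}$ is $Q_{N-a+1}$. By (\ref{steinberg}), the coefficient of $\prod_{b\geq2}x_{ab}^{p-1}$ in $d_1^{(p+1)/2}f$ is a non-zero constant times
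$$
Q_N^{(p+1)/2}\,Q_{N-1}^{(p-1)/2}\cdots Q_2^{(p-1)/2}.
$$
The variable $x_{N1}$ occurs only in $Q_N$, and the coefficient of $x_{N1}^{p-1}$ in $Q_N^{(p+1)/2}$ is $\frac{p+1}2\,Q_{N-1}$. Extracting it leaves $\frac{p+1}2$ times the same expression with $N-1$ in place of $N$. By induction, the coefficient of $\prod_a x_{a1}^{p-1}$ is $\left(\frac{p+1}2\right)^{N-1}$, which is non-zero in $k$.\cvd

\noindent{\bf Proof of Proposition \ref{splitting}.} Let $C=\partial_1\cap\cdots\cap\partial_r\subseteq Z'$. Then $C=Z(I_1I_2)$, and
$$
\dim C=m(m-1)+m^2=\dim\F=\dim H .
$$
The image $\pi'(C)$ contains the cell of the permutation $(m+1,\ldots,N,1,\ldots,m)$. This cell contains the flag with basis
$$
e_{m+1}+e_m,\ e_{m+2}+e_{m-1},\ \ldots,\ e_N+e_1,\ e_1,\ \ldots,\ e_m ,
$$
all of whose members are non-degenerate. The corresponding orbit map $H\to\F$ is \'etale, and it factors through $C$. Hence $H$ has a dense orbit in $C$, and $\pi'_{|C}$ is generically \'etale.

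By Proposition \ref{canonical} and adjunction, $\omega_C^{-1}\cong\pi'^*L(\rho+\eta)$. The Jacobian $J$ of $\pi'_{|C}$ is thus a non-zero section of
$$
\omega_C\otimes\pi'^*\omega_\F^{-1}\cong\pi'^*L(\rho-\eta).
$$
It is $H$-invariant (the linearizations are unique, since $H$ has no non-trivial characters). Now $J^2$ and $\pi'^*\prod_{a\neq m}d_a$ are non-zero invariant sections of the same line bundle on $C$. As $H$ has a dense orbit, they are proportional. Hence $J^{p-1}$ is proportional to the pull-back of $\prod_{a\neq m}d_a^{(p-1)/2}$.

By Lemma \ref{flag} we may write
$$
\sigma_0=d_1\,s\,\prod_{a\neq m}d_a^{(p-1)/2},
$$
where $s$ is a section of $L((p-1)(\rho+\eta)-2\varpi_1)$. On the open subset $J\neq0$ of $C$, the \'etale pull-back of $\sigma_0$ is the section $\pi'^*(\sigma_0)/J^{p-1}$ of $\omega_C^{1-p}$. It splits this open subset, and it is a non-zero constant times $\pi'^*(d_1s)$. The latter is regular on $C$, so it splits $C$. By (\ref{residue}), $\tau^{p-1}\pi'^*(d_1s)$ splits $Z'$.\cvd

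\section{The general case}\label{gen}

Let now $V_0=k^n$ carry a non-degenerate symmetric form, with $n$ even or odd. Let $Y$ be an irreducible closed $SO_n$-stable subvariety, that is an orbit closure, in the variety of flags $F_1\subset\cdots\subset F_l$ of $V_0$ of dimensions $0<n_1<\cdots<n_l<n$. We relate $Y$ to a symmetric matrix Schubert variety by collapsing a vector bundle, in the sense of \cite{Ke}.

Let $W=W_1\oplus\cdots\oplus W_l$, with $\dim W_a=n$ for each $a$. Let $\mathbb E$ be the total space of the vector bundle $\bigoplus_a\Hom(W_a,F_a)$ on $\wt Y$, and let $X$ be its image in $\Hom(W,V_0)$. Then $X$ is an irreducible closed $SO_n$-stable cone. Let $\mathbb E^\circ$ be the open subset of $\mathbb E$ where all maps $W_a\to F_a$ are surjective.

\begin{lemma}\label{cone}
The variety $\wt X$ is mild. Moreover $\mathbb E^\circ$ is an open subset of both $\mathbb E$ and $\wt X$, with complements of codimension at least $2$.
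\end{lemma}
\pf The non-surjective maps have codimension $n-n_a+1\geq2$ in $\Hom(W_a,F_a)$. A point $A$ of $X$ whose restriction to each $W_a$ has rank $n_a$ determines the flag $(A(W_a))$, which depends regularly on $A$. So $\mathbb E^\circ$ is the normalization of an open subset of $X$. Its complement in $\wt X$ is the image of $\mathbb E\setminus\mathbb E^\circ$. This proves the second assertion.

Choose a basis of $W\oplus V_0$ by listing bases of $W_1,\ldots,W_l,V_0$ in this order. Let
$$
\kappa:\Hom(W,V_0)\times GL(V_0)\to\Sym_{(l+1)n}
$$
send $(A,x)$ to the pull-back of the form of $V_0$ under $(A,x):W\oplus V_0\to V_0$. The image of $\kappa$ is the locally closed set $\Sigma$ of forms of rank $n$ which are non-degenerate on $V_0$. A form in $\Sigma$ amounts to its restriction to $V_0$ together with the map $W\to V_0$ given by projection along its radical. For $\kappa(A,x)$ these are the Gram matrix of $x$ and the map $x^{-1}A$. Hence $\kappa$ is smooth onto $\Sigma$, and its fibres are the $O_n$-orbits.

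The set $X\times{\rm End}(V_0)$ is stable under right multiplication by upper triangular matrices. So the closure $\S$ of $\kappa(X\times GL(V_0))$ is a symmetric matrix Schubert variety. The set $O_n.X\times GL(V_0)$ is closed and is a union of fibres of $\kappa$. Its image is therefore closed in $\Sigma$, and $\kappa^{-1}(\S)=O_n.X\times GL(V_0)$. Thus $X\times GL(V_0)$ is an irreducible component of a scheme which is smooth over $\S$, and we conclude by Theorem \ref{local}.\cvd

\begin{theorem}\label{global}
If $p>2$, then $\wt Y$ is globally $F$-regular. If $p=0$, then $\wt Y$ is of Fano type.
\end{theorem}
\pf Assume $p>2$. By Lemma \ref{cone} the affine variety $\wt X$ is globally $F$-regular. Hence so are $\mathbb E^\circ$ and $\mathbb E$. Let $D$ be an effective Weil divisor on $\wt Y$, and $D'$ its inverse image in $\mathbb E$. Choose a retraction $F^e_*\O_{\mathbb E}(D')\to\O_{\mathbb E}$. Composing it with pull-back from $\wt Y$ and with restriction to the zero section, we obtain a retraction $F^e_*\O_{\wt Y}(D)\to\O_{\wt Y}$.

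Assume $p=0$. Since $\mathbb E^\circ\to\wt Y$ is smooth and surjective, $\wt Y$ is of klt type. So it has a small projective $\Q$-factorialization $Y'$ (\cite{BCHM}, Corollary 1.4.3). The class group of $Y'$ is finitely generated, because $Y'$ contains an open subset isomorphic to a homogeneous space of $SO_n$.

Let $D_1,\ldots,D_s$ be Weil divisors on $\wt Y$. They determine divisors $D'_1,\ldots,D'_s$ on $\mathbb E^\circ$, and so on $\wt X$. The ring
$$
\bigoplus_{c\in\Z^s}H^0\Big(\wt X,\O\big({\textstyle\sum} c_aD'_a\big)\Big)
$$
is finitely generated, since $\wt X$ is affine of klt type (apply \cite{BCHM}, Corollary 1.3.2, to a small $\Q$-factorialization). By Lemma \ref{cone}, its invariants under the homotheties of $\mathbb E$ form the ring $\bigoplus_cH^0(\wt Y,\O(\sum c_aD_a))$, which is therefore finitely generated. Hence $Y'$ is a Mori dream space.

Spread out $Y'\to\wt Y\to Y$ over a finitely generated subring of $k$. Over a general closed point, the geometric fibre of $\wt Y$ is the normalization of an irreducible closed $SO_n$-stable variety of flags, and the fibre of $Y'$ is a small modification of it. Both are globally $F$-regular by the first part. Thus $Y'$ is of globally $F$-regular type. A $\Q$-factorial Mori dream space of globally $F$-regular type is of Fano type (\cite{GOST}, Theorem 1.2). So $Y'$ has a big klt boundary $\Gamma$ with $K_{Y'}+\Gamma\sim_\Q0$. The push-forward of $\Gamma$ to $\wt Y$ has the same properties, and this implies that $\wt Y$ is of Fano type.\cvd

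Theorems \ref{local} and \ref{global} together give the theorem stated in the introduction. We record the usual consequences.

\begin{corollary}
The variety $\wt Y$ is Cohen-Macaulay, and $H^a(\wt Y,L)=0$ for every nef line bundle $L$ and every $a>0$. If $p=0$, the Cox ring of $\wt Y$ is finitely generated.
\end{corollary}
\pf For $p>2$ the first two assertions hold for all projective globally $F$-regular varieties (\cite{Sm}, \S 4). For $p=0$ they follow from the rationality of klt singularities and from the Kawamata-Viehweg vanishing theorem. The last assertion was shown in the proof of Theorem \ref{global}.\cvd

\end{document}
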